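# An opaque sky: graviton reabsorption during reheating and the cutoff of Einstein–Maxwell–scalar EFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Tokareva argued that the operator $R_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}$ overproduces gravitons in inflaton decay, so that the limit on dark radiation requires $\Lambda_{UV}\gtrsim10^{15}$ GeV. Their calculation lets the gravitons stream freely. We show that the same operator makes the reheated plasma opaque to them. We obtain the complete leading-order emission and absorption rate for all three Standard Model gauge groups, with quantum statistics, and bound the solution of the Boltzmann equation analytically from both sides. At the edge of the region thought to be excluded, $\Delta N_{\rm eff}$ is at most $0.055$ rather than $0.3$. It is at most $0.073$ wherever the decay respects tree-level unitarity, so at this order present data give no exclusion. Two stronger constraints replace the old one. For an inflaton mass of $10^{12}$ GeV, unitarity of photon–graviton scattering requires $\Lambda_{UV}>1.2\times10^{15}$ GeV. A future limit $\Delta N_{\rm eff}<0.03$ would raise this to $1.6\times10^{15}$ GeV. For a coupling that saturates the Weak Gravity Conjecture it would give $1.7\times10^{14}$ GeV, six times the reach of bremsstrahlung.

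## 1 Introduction and summary

Inflation ends with the transfer of the inflaton's energy to a hot plasma. Some of this energy goes into high-frequency gravitons, through bremsstrahlung in inflaton decay [1–4] and through collisions in the plasma [5–7]. These gravitons count as dark radiation, for which the present limit is $\Delta N_{\rm eff}<0.107$ at 95% confidence [8].

Higher-derivative operators can enhance the production. Cheng and Tokareva [9] studied an inflaton of mass $m$ decaying to photons in an effective field theory (EFT) containing $\beta R_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}/\Lambda_2^2$. For $\Lambda_2=\Lambda_{UV}^3/M_P^2$ and $m\gtrsim10^{12}$ GeV they inferred $\Lambda_{UV}\gtrsim10^{15}$ GeV from the CMB. For $\Lambda_2=\Lambda_{UV}^2/M_P$, which saturates the Weak Gravity Conjecture (WGC), they excluded only strongly coupled scenarios. They expected the operator to enhance thermal emission too, but did not compute this effect.

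A plasma that emits also absorbs. It is well known that a relic with two helicities, once in equilibrium above the electroweak scale, gives $\Delta N_{\rm eff}\simeq0.054$, and that excluding such a value bounds its couplings in terms of the reheating temperature [10,11]. Graviton thermalisation through a scalar–Gauss–Bonnet coupling was recently studied in [12], which leaves open the erasure of an existing spectrum and the final relic spectrum. We know of no calculation of the thermal rate for $RFF$ or of its effect on bremsstrahlung.

We carry out both calculations here. Put $\lambda=2\beta/(\Lambda_2^2M_P)$, and take $F$ to be the hypercharge field. The opacity at the reheating temperature $T_{reh}$ is measured by $\kappa\simeq0.18\,\lambda^2T_{reh}^5M_P$. Tree-level unitarity at energy $m$ requires $\lambda^2m^6\le24\pi$. In that domain, and under the assumptions of Section 2, we prove

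$$0.052\left(1-\sqrt{12/\kappa}\right)\ \le\ \Delta N_{\rm eff}\ \le\ 0.073 .\tag{1}$$

The upper bound removes the observational exclusion of [9]. The unitarity condition rules out a larger region than that exclusion did. The lower bound converts any future limit below $0.052$ into a constraint on $\kappa$.

Section 2 specifies the model and Section 3 finds its unitarity scale. Section 4 gives the rates and the relic abundance. Section 5 derives the constraints, and Section 6 concludes. Amplitudes, thermal integrals and estimates for the expansion history are in the appendices.

## 2 Set-up of the EFT and of the plasma

Above the electroweak scale, a coupling to photons must come from couplings to the unbroken gauge fields. We add to the Standard Model (SM) and Einstein gravity

$$\mathcal L=\frac12(\partial\phi)^2-\frac12m^2\phi^2+\frac{\alpha}{\Lambda_1}\phi F_{\mu\nu}F^{\mu\nu}+\sum_{i=1}^3\frac{\lambda_iM_P}{2}R_{\mu\nu\rho\sigma}F_i^{a\,\mu\nu}F_i^{a\,\rho\sigma}.\tag{2}$$

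Here $i$ labels $U(1)_Y$, $SU(2)$ and $SU(3)$, and $M_P=2.435\times10^{18}$ GeV. Up to field redefinitions, the last three terms are all the parity-even dimension-six operators linear in curvature [13]. We take $F=F_1$ and $\lambda=\lambda_1$. Numerical values assume $\lambda_2=\lambda_3=0$, which is the least opaque case.

Our assumptions are the following.

1. The inflaton oscillates in a quadratic potential and decays perturbatively with its vacuum rates. Its width $\Gamma$ is much smaller than the Hubble rate at the end of inflation.
2. Its SM decay products thermalise promptly, with $g_*=106.75$. Reheating and graviton decoupling occur well above the electroweak scale, and the later history is standard.
3. Rates are kept at order $\lambda_i^2$ and at leading order in the gauge couplings $g_i$, whose running is neglected.
4. Terms involving the minimal gravitational coupling are dropped. They change energy fractions and optical depths by amounts of order $m/M_P$ and $T/M_P$.

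The first assumption is that of [9]. The size of the omitted $\lambda^4$ terms is estimated in Section 5.

## 3 Reheating and the scale of unitarity violation

### 3.1 Reheating temperature

The two-body width is $\Gamma=\alpha^2m^3/(4\pi\Lambda_1^2)$. We define $T_{reh}$ by $\pi^2g_*T_{reh}^4/30=3M_P^2\Gamma^2$, so that

$$\Gamma=3.42\,\frac{T_{reh}^2}{M_P},\qquad T_{reh}=0.1525\,\frac{|\alpha|\sqrt{m^3M_P}}{\Lambda_1}.\tag{3}$$

This only fixes a unit of temperature; reheating is not treated as sudden. For comparison with [9] we use its two parameter families, both with $\alpha=\beta=1$ and $\Lambda_1=\Lambda_{UV}$:

$$\text{I:}\quad\Lambda_2=\Lambda_{UV}^3/M_P^2,\qquad\qquad\text{II (WGC):}\quad\Lambda_2=\Lambda_{UV}^2/M_P.\tag{4}$$

### 3.2 Scale $\Lambda_2$: photon–graviton scattering

Consider elastic scattering of a gauge boson and a graviton, both of positive helicity. At order $\lambda^2$ there is a single diagram, and Appendix A gives

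$$|\mathcal M|=\lambda^2s^2|u|=\lambda^2s^3\,d^1_{11}(\vartheta).$$

In the expansion $\mathcal M=16\pi\sum_J(2J+1)a_Jd^J_{11}$ this is a pure $J=1$ wave, with $|a_1|=\lambda^2s^3/(48\pi)$. The usual criterion $|{\rm Re}\,a_1|\le1/2$ holds up to the energy

$$\Lambda_*=\left(\frac{24\pi}{\lambda^2}\right)^{1/6}=1.63\left(\frac{\Lambda_2^2M_P}{|\beta|}\right)^{1/3}.\tag{5}$$

The decay $\phi\to\gamma\gamma h$ produces $\gamma h$ pairs with invariant mass up to $m$. A perturbative description of it therefore requires

$$m\le\Lambda_*,\qquad\text{that is,}\qquad\lambda^2m^6\le24\pi.\tag{6}$$

Family I was described in [9] as saturating unitarity at $\Lambda_{UV}$. Equation (5) gives instead $\Lambda_*=1.63\,\Lambda_{UV}^2/M_P$ in family I and $\Lambda_*=1.63\,(\Lambda_{UV}^4/M_P)^{1/3}$ in family II. For $\Lambda_{UV}\ll M_P$, both lie well below $\Lambda_{UV}$. We keep $\Lambda_{UV}$ as the parameter of the families (4), and also state bounds on the actual unitarity scale $\Lambda_*$.

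## 4 Production and absorption of gravitons during reheating

### 4.1 Differential decay rate

Let $z=2k/m$, where $k$ is the graviton energy. The $\beta^2$ term in the decay rate of [9], which we confirm in Appendix A, is

$$\frac1\Gamma\frac{d\Gamma_{\gamma\gamma h}}{dz}=\frac{\lambda^2m^6}{120\pi^2}\,z^3(6z^2-10z+5),\qquad0<z<1.\tag{7}$$

Multiplying by $z/2$ and integrating gives the fraction of the decay energy carried by gravitons,

$$\varepsilon=\frac{\lambda^2m^6}{1260\pi^2}=\frac{2}{105\pi}\left(\frac m{\Lambda_*}\right)^6.\tag{8}$$

Condition (6) implies $\varepsilon<0.0061$. The three-body channel then changes the total width by less than 2%, which we ignore.

Let $\Omega$ be the graviton share of all radiation after reheating and decoupling. Entropy conservation in the SM gives

$$\Delta N_{\rm eff}=\frac47\,g_*\left(\frac{10.75}{g_*}\right)^{4/3}\frac{\Omega}{1-\Omega}=2.858\,\frac{\Omega}{1-\Omega}.\tag{9}$$

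Free streaming means $\Omega=\varepsilon$. The Planck limit $\Delta N_{\rm eff}<0.3$ is then reached at $\varepsilon=0.095$, which in family I is $\Lambda_{UV}=0.62\sqrt{mM_P}$. For $m=10^{12}$ GeV this is $0.97\times10^{15}$ GeV, reproducing the bound of [9]. At that point $|a_1|\simeq8$ at $\sqrt s=m$.

### 4.2 Absorption rate

Let $V$, $\psi$ and $\varphi$ denote a gauge boson, a Weyl fermion and a complex scalar. For gauge factor $i$, let $d_i$ be the number of generators and $C_i$ the adjoint Casimir. Let $I_F$ and $I_S$ be the Dynkin indices summed over Weyl fermions and over complex scalars.

The table lists all processes $1+2\to3+h$ of order $g_i^2\lambda_i^2$, with $t=(p_1-p_3)^2$. The entries are derived in Appendix A. They include sums over helicities, colours and conjugate processes, and the factor $1/2$ for identical initial particles.

| Processes | Squared amplitude in units of $d_ig_i^2\lambda_i^2$ |
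|---|---|
| $VV\to Vh$ | $24\,C_i\,stu$ |
| $\varphi\varphi^*\to Vh$ and $\varphi V\to\varphi h$ | $12\,I_S\,stu$ |
| $\psi\bar\psi\to Vh$ | $2I_F\,s(t^2+u^2)$ |
| $\psi V\to\psi h$ | $-4I_F\,t(s^2+u^2)$ |

All entries are polynomials. In contrast with the minimal coupling [5,6], no infrared resummation is needed for $k\gg g_iT$. We use the result at all $k$; modes with $k<g_1T$ hold less than 0.4% of the energy of a thermal spectrum.

Appendix B evaluates the thermal integrals. The rate of absorption minus stimulated emission is

$$\Gamma_h(k,T)=\frac{\sigma}{\pi^3}\,k^2T^5\left(1-e^{-k/T}\right)\eta(k/T),\tag{10}$$

$$\sigma=\sum_id_i\,(12C_i+6I_S+11I_F)\,g_i^2\lambda_i^2=113\,g_1^2\lambda_1^2+279\,g_2^2\lambda_2^2+816\,g_3^2\lambda_3^2.\tag{11}$$

We used $(d,C,I_F,I_S)=(1,0,10,\tfrac12)$, $(3,2,6,\tfrac12)$ and $(8,3,6,0)$. The function $\eta$ equals $1$ for Boltzmann statistics. With full quantum statistics it is given by (26) and obeys

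$$\eta(x)>\frac35\quad\text{for all }x,\qquad0.94<\bar\eta\equiv\frac1{120}\int_0^\infty x^5e^{-x}\eta(x)\,dx<1.12.\tag{12}$$

Near $10^{12}$ GeV, $g_1^2\simeq0.17$, so $\sigma=19.2\,\lambda^2$. We define the opacity parameter

$$\kappa=\frac{\sigma T_{reh}^7}{\pi^3\Gamma}=\frac{\sigma T_{reh}^5M_P}{106.1}=0.181\,\lambda^2T_{reh}^5M_P.\tag{13}$$

### 4.3 Boltzmann equation

Detailed balance fixes the form of the equation for the graviton occupation number [5,14]:

$$(\partial_t-Hk\,\partial_k)f=\Gamma_h\,[\,n_B(k/T)-f\,]+S,\qquad n_B(x)=\frac1{e^x-1}.\tag{14}$$

The source $S$ injects the spectrum (7).

From now on, time is $\tau=\Gamma t$, the Hubble rate is in units of $\Gamma$, and densities are in units of $3M_P^2\Gamma^2$. Normalise the scale factor by $\rho_\phi=e^{-\tau}/a^3$. Let $E=a^4(\rho_{SM}+\rho_h)$, where $\rho_{SM}=\theta^4$ and $\theta=T/T_{reh}$. Energy exchanged between gravitons and plasma cancels in $E$, so

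$$\dot E=ae^{-\tau},\qquad a^4H^2=ae^{-\tau}+E,\qquad a(0)=E(0)=0.\tag{15}$$

This background has no free parameter. The fraction $P=E/E_\infty$ rises from $0$ to $1$, and we write $\langle\cdot\rangle=\int(\cdot)\,dP$. With $W=a^{5/2}/E$, Appendix C proves

$$\begin{gathered}a^4H^2\le E_\infty<1.183,\qquad\langle W\rangle<8.3,\\ E_\infty^{1/2}\langle a^3E^{-5/4}\rangle<14.4,\qquad E_\infty^{1/2}\langle a^2E^{-1}\rangle<7.2,\\ 0.042<\mathcal I\equiv E_\infty^{-1}\int_0^\infty E^{11/4}a^{-7}\,d\tau<0.09.\end{gathered}\tag{16}$$

At fixed comoving momentum, the solution of (14) is

$$f(\tau)=\frac1\Gamma\int_0^\tau d\tau'\,(\Gamma_hn_B+S)\,\exp\left(-\int_{\tau'}^\tau\frac{\Gamma_h}{\Gamma}\,d\tau''\right).\tag{17}$$

We call the two terms $f_{th}$ and $f_{br}$, and split $\Omega=\Omega_{th}+\Omega_{br}$ accordingly.

### 4.4 Relic abundance

**Ceiling.** The term $f_{th}$ is an average of earlier values of $n_B$ with total weight at most one. At every earlier time, $(a\theta)^4\le E(\tau)$. Hence $f_{th}$ lies below a Planck spectrum of comoving energy $2E(\tau)/g_*$. The comoving energy of $f_{br}$ is at most the injected amount $\varepsilon E(\tau)$. Therefore

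$$\Omega_{th}\le\frac2{g_*},\qquad\Omega_{br}\le\varepsilon.\tag{18}$$

This argument uses only $\Gamma_h\ge0$. Under (6) it gives $\Omega<0.0249$, and (9) yields the upper bound in (1).

**Optical depth.** Put $\nu=1-2/g_*-\varepsilon$ and suppose $\nu>0$. The ceiling holds at all times, so

$$\theta\ge\theta_-\equiv(\nu E)^{1/4}/a.$$

This accounts for the cooling of the plasma by graviton emission.

Let $D=\int_\tau^\infty(\Gamma_h/\Gamma)\,d\tau'$ be the optical depth of a graviton that has momentum $k$ at time $\tau$. The function $k^2T^5(1-e^{-k/T})$ increases with $T$ and is homogeneous of degree seven. Since $a\theta_-$ increases, the lower bound on the rate falls no faster than $a^{-7}$. The first inequality in (16) gives

$$\int_\tau^\infty\left(\frac a{a'}\right)^7d\tau'\ge\frac{a^7}{E_\infty^{1/2}}\int_a^\infty\frac{da'}{a'^6}=\frac{a^2}{5E_\infty^{1/2}}.$$

Using $\eta>3/5$, we obtain

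$$D\ge\frac{3\kappa}{25}\,\frac{a^2\theta_-^7}{E_\infty^{1/2}}\;x^2(1-e^{-x}),\qquad x=\frac{k}{\theta_-T_{reh}}.\tag{19}$$

**Surviving bremsstrahlung.** From (7) and (17),

$$\Omega_{br}=\frac{\lambda^2m^6}{240\pi^2}\int_0^1dz\,z^4(6z^2-10z+5)\,\langle e^{-D}\rangle.$$

Apply $e^{-D}\le1/(eD)$ and $(1-e^{-x})^{-1}\le1+1/x$. The two resulting $z$ integrals equal $11/30$ and $2/3$. With (16),

$$\Omega_{br}\le\frac{5\lambda^2m^4T_{reh}^2}{36e\pi^2\kappa\,\nu^{5/4}}\left[\frac{11}{30}(14.4)+\frac43(7.2)\frac{T_{reh}}m\right]\le\frac{3\lambda^2}{\sigma\,\nu^{5/4}}\;\frac{m^3(m+2T_{reh})}{T_{reh}^3M_P}.\tag{20}$$

The ratio $\lambda^2/\sigma$ does not depend on $\lambda$. Raising the coupling increases emission and absorption together.

**Floor.** Replace $\theta$ by $\theta_-$ in the factor $n_B$ of (17), which can only lower it. Integration by parts gives $f_{th}(\infty)\ge\int(1-e^{-D})\,dn_B(x)$. At fixed comoving momentum, $dn_B=x\,n_B(1+n_B)\,dE/(4E)$. Integrating over momenta,

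$$\Omega_{th}\ge\frac{2\nu}{g_*}\int d\mu(x)\,\langle1-e^{-D}\rangle,\qquad d\mu=\frac{15}{4\pi^4}\,x^4n_B(1+n_B)\,dx,$$

where $\mu$ has total mass one.

Under (6), $\nu>0.975$. Since $a^2\theta_-^7=\nu^{7/4}W^{-2}E^{-1/4}$, equation (19) implies $D\ge0.1\,\kappa\,x^2(1-e^{-x})/W^2$. We now use $e^{-D}\le(2eD)^{-1/2}$. The required momentum integral is

$$\int\frac{d\mu}{x\sqrt{1-e^{-x}}}\le\frac{15}{8\pi^4}\int_0^\infty x^3e^{-x}\left[\frac1{(1-e^{-x})^2}+\frac1{(1-e^{-x})^3}\right]dx=\frac{45\,[\zeta(2)+3\zeta(3)]}{8\pi^4}<0.304.$$

Because $(0.304\times8.3)^2/(0.2e)<12$, we find

$$\Omega_{th}\ge\frac{2\nu}{g_*}\left(1-\sqrt{12/\kappa}\right).\tag{21}$$

With (9), this is the lower bound in (1).

**Transparent plasma.** Dropping the attenuation in (17) and using $\theta^4\le E/a^4$ gives

$$\Omega_{th}\le\frac2{g_*}\,\frac{1800}{\pi^4}\,\bar\eta\,\mathcal I\,\kappa<\frac2{g_*}\,(1.9\,\kappa).\tag{22}$$

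The first inequality becomes an equality as $\kappa,\varepsilon\to0$. In that limit $\Omega_{th}/(2/g_*)$ lies between $0.72\kappa$ and $1.9\kappa$, and

$$\Omega_{th}/\Omega_{br}>30\,T_{reh}^5M_P/m^6.$$

For $m=10^{12}$ GeV, thermal emission thus exceeds bremsstrahlung once $T_{reh}>0.03\,m$.

## 5 Constraints on the cutoff scale

**The earlier exclusion.** Take the boundary point $\varepsilon=0.095$ of family I, and extrapolate the leading-order rates to it as [9] does. There $T_{reh}=0.245\,m$ and $\nu=0.886$, so (20) gives

$$\Omega_{br}<19\,m/M_P.$$

For $m=10^{12}$ GeV this is below $10^{-5}$, against $0.095$ for free streaming. Equations (9) and (18) then give $\Delta N_{\rm eff}<0.055$. In the whole unitary domain, (1) keeps $\Delta N_{\rm eff}$ below the present limit of $0.107$.

**The bound from unitarity.** Condition (6) gives, without any cosmological data,

$$\text{I:}\quad\Lambda_{UV}\ge(6\pi)^{-1/12}(mM_P)^{1/2},\qquad\text{II:}\quad\Lambda_{UV}\ge(6\pi)^{-1/8}(m^3M_P)^{1/4}.\tag{23}$$

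As a limit on $\lambda^2$, this is more than fifteen times stronger than the free-streaming Planck bound, for every $m$. The weaker criterion $|a_1|\le1$ would lower (23) by less than 9% and raise the ceiling to $0.092$. Neither conclusion would change.

**The bound from future data.** By (1), a limit $\Delta N_{\rm eff}<\delta$ with $\delta<0.052$ implies $\kappa<12/(1-\delta/0.052)^2$. Take $\delta=0.03$, the tenfold improvement over Planck envisaged in [9]. Then $\kappa<70$, and (3)–(5) and (13) give

$$\begin{gathered}\Lambda_*>0.76\;T_{reh}^{5/6}M_P^{1/6},\\ \text{I:}\quad\Lambda_{UV}>0.43\;m^{15/34}M_P^{19/34},\qquad\text{II:}\quad\Lambda_{UV}>0.34\;m^{15/26}M_P^{11/26}.\end{gathered}\tag{24}$$

The first line assumes no relation between $\Lambda_1$ and $\Lambda_2$. These bounds are conditional: a 95% limit of $0.03$ is beyond the design sensitivities of the Simons Observatory and CMB-S4 [15].

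For $m=10^{12}$ GeV, the lower bounds on $\Lambda_{UV}$ in GeV compare as follows.

| Input | Family I | Family II (WGC) |
|---|---|---|
| Free-streaming bremsstrahlung, $\Delta N_{\rm eff}<0.3$ | $0.97\times10^{15}$ | $1.9\times10^{13}$ |
| Free-streaming bremsstrahlung, $\Delta N_{\rm eff}<0.03$ | $1.17\times10^{15}$ | $2.6\times10^{13}$ |
| **Unitarity, (23)** | $1.22\times10^{15}$ | $2.7\times10^{13}$ |
| **Plasma emission, $\Delta N_{\rm eff}<0.03$, (24)** | $1.6\times10^{15}$ | $1.7\times10^{14}$ |

The first two rows apply the method of [9] through (8) and (9). Both fall where the plasma is opaque and (6) fails.

The last row is close to optimal. By (22), $\Delta N_{\rm eff}<0.03$ whenever $\kappa\le0.28$ and $\varepsilon\le4\times10^{-4}$. At this mass the second condition follows from the first in both families. Since $\kappa\propto\Lambda_{UV}^{-17}$ in family I and $\kappa\propto\Lambda_{UV}^{-13}$ in family II, an exact solution of (14) could improve the last row by factors of at most about $1.4$ and $1.5$.

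**Range of validity.** The inequalities above are exact consequences of (10), (14) and (15). The following remarks on the accuracy of those equations are estimates.

For large $\kappa$, a graviton with $k\simeq4T$ last interacts at $T_d\simeq(0.3/\kappa)^{1/5}T_{reh}$, in collisions with $\sqrt s\sim9T_d$. This energy is about $0.2\Lambda_*$ at the old boundary, and $0.25$–$0.35\,\Lambda_*$ in the last row of the table. The plasma is therefore still opaque after it has cooled into the perturbative regime. The earliest stage of reheating may lie outside the EFT, but less than a tenth of the final radiation is produced at $T>T_{reh}$.

The reactions $Vh\to Vh$ and $VV\leftrightarrow hh$ have squared amplitudes of order $\lambda^4s^6$. Equation (25) puts their rate at a few times $10^5\lambda^2T^6$ relative to the rate we kept, or about $10^6\,T_d/M_P$ at decoupling. This is roughly 2% and 20% for the two entries in the last row. For $T_d\gtrsim10^{12}$ GeV these reactions must be included. They also drive the gravitons towards equilibrium, but our proof of (1) does not cover them.

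Finally, the bound (24) for family II has $T_{reh}\simeq1.4\,m$ at $m=10^{12}$ GeV. Medium corrections to $\Gamma$ can therefore shift that entry by a factor of order one.

## 6 Conclusions and outlook

We computed the leading-order rate at which the SM plasma emits and absorbs gravitons through the $RFF$ operators. In the scenario of [9], a coupling large enough to overproduce gravitons also erases them, leaving a thermal relic with $\Delta N_{\rm eff}\simeq0.054$. The observational bound on the cutoff is replaced by the stronger unitarity bound (23). A limit below the thermal value would give the further bounds (24), including for the WGC scaling.

Two qualifications concern the UV completion. First, direct decay operators such as $\phi R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ [3] or $\phi RFF$ are independent sources. They change $S$ and $\varepsilon$ but not the absorption rate (10). Second, in weakly coupled completions causality requires new states near $\Lambda_2$ [16]. If one accordingly imposes $m,T_{reh}\lesssim\Lambda_2$, then $\kappa\lesssim T_{reh}/M_P$ and $\varepsilon\lesssim m^2/M_P^2$, and both signals are unobservable. Dark radiation tests couplings larger than this, like those considered in [9]. Extending (1) to higher temperatures requires the two-graviton reactions, whose minimally coupled counterparts were computed in [17].

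## A Conventions and matrix elements

We write $g_{\mu\nu}=\eta_{\mu\nu}+2h_{\mu\nu}/M_P$, take all momenta outgoing, and omit overall phases. Spinor products satisfy $|[ij]|^2=|\langle ij\rangle|^2=|s_{ij}|$. The graviton, labelled $h$, has helicity $+2$ and polarisation $\epsilon_\mu\epsilon_\nu$. The opposite helicity follows by conjugation.

Put $\mathsf F_j^{\mu\nu}=p_j^\mu\epsilon_j^\nu-p_j^\nu\epsilon_j^\mu$. The linearised Riemann tensor is $\mathsf F_h^{\mu\nu}\mathsf F_h^{\rho\sigma}/M_P$, so the interaction is $(\lambda/2)(\mathsf F_h\cdot F^a)^2$. For an external gauge boson, $\mathsf F_h\cdot\mathsf F_j$ equals $[hj]^2$ for positive helicity and vanishes for negative helicity.

A four-point amplitude is thus a sum of terms $\lambda[h2]^2\Phi(3,4)$, one for each choice of a positive-helicity gauge boson as particle 2. Here $\Phi$ is the matrix element of $\mathsf F_h\cdot F^a$ for the remaining pair. If that pair has current $J$ and total momentum $q$, then

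$$\Phi=\frac{2\,\mathsf F_h^{\mu\nu}q_\mu J_\nu}{q^2}=\frac{[h|\,q\,J\,|h]}{\sqrt2\,q^2}.$$

The commutator in $F^a$ adds a term proportional to $[h|\epsilon_3\epsilon_4|h]$, which vanishes in the gauges chosen below.

**Matter.** The currents $gT^a[3|\gamma^\mu|4\rangle$ and $gT^a(p_3-p_4)^\mu$ give

$$\mathcal M_\psi=\sqrt2\,g\lambda T^a\,\frac{[h2]^2[h3]^2}{[34]},\qquad\mathcal M_\varphi=\sqrt2\,g\lambda T^a\,\frac{[h2]^2[h3][h4]}{[34]}.$$

Their squares are $2g^2\lambda^2|T^a|^2$ times $|s_{34}|s_{h3}^2$ and $|stu|$, respectively.

**Three gauge bosons.** When $\epsilon_3\cdot\epsilon_4=0$, the current is $2gf^{abc}[(\epsilon_3\cdot p_4)\epsilon_4-(\epsilon_4\cdot p_3)\epsilon_3]$.

For helicities $(2^+,3^+,4^-)$, choose reference spinor $|4\rangle$ for particles 2 and 3, and $|h]$ for particle 4. Then $\Phi(3,4)=\sqrt2gf^{abc}[h3]^3/([h4][34])$. Adding the term with $2\leftrightarrow3$ and using the Schouten identity,

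$$\mathcal M_{++-}=\sqrt2\,g\lambda f^{abc}\,\frac{[h2]^2[h3]^2[23]}{[24][34]}.$$

For $(2^+,3^+,4^+)$, choose $|h\rangle$ for all three. Then $\Phi(3,4)=\sqrt2gf^{abc}s_{h2}^2/(\langle h3\rangle\langle34\rangle\langle4h\rangle)$. Momentum conservation makes $K=[h2]^2[h3][h4]/\langle34\rangle$ invariant under cyclic permutations of $2,3,4$. The three terms sum to

$$\mathcal M_{+++}=\sqrt2\,g\lambda f^{abc}K\,\frac{s^3+t^3+u^3}{stu}=3\sqrt2\,g\lambda f^{abc}K.$$

The two squares are $1$ and $9$ times $2g^2\lambda^2(f^{abc})^2|stu|$. With two or three negative helicities the amplitude vanishes. Indeed, a negative-helicity pair with reference spinor $|h]$ has $J|h]=0$.

Summing over both graviton helicities gives the coefficient $\frac12\cdot2\cdot2\cdot(3+9)=24$ for $VV\to Vh$. The three scalar processes give $3\cdot2\cdot2=12$. Crossing $\mathcal M_\psi$ gives the last two rows of the table in Section 4.2.

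**Elastic scattering.** The vertex with gauge boson 1 and the graviton supplies the current $\lambda[h1]^3\langle1|\gamma^\mu|h]/\sqrt2$. Contract it with the conjugate current of the other pair $(1',h')$ and divide by $s$. The Fierz identity gives

$$|\mathcal M|=\lambda^2s^2\,|\langle1h'\rangle[1'h]|=\lambda^2s^2|u|.$$

The crossed diagrams vanish at order $\lambda^2$ for these helicities.

**Inflaton decay.** Put $y=2\alpha/\Lambda_1$. The $\phi FF$ vertex gives $|\Phi|=y\,s_{1h}$ for a photon $1^+$ and $|\Phi|=y\,s_{12}$ for a photon $1^-$. Hence

$$\sum|\mathcal M|^2=2y^2\lambda^2\left[4s_{1h}^2s_{2h}^2+s_{12}^2(s_{1h}^2+s_{2h}^2)\right].$$

Set $s_{12}=m^2(1-z)$, $s_{1h}=m^2zv$ and $s_{2h}=m^2z(1-v)$. Integrating with the measure $mz\,dz\,dv/(512\pi^3)$ over $0<v<1$ gives (7), in agreement with [9].

## B Thermal integrals

Set $T=1$ and $p_4=k$. Let $d\Pi$ be the product of the four measures $d^3p_i/[(2\pi)^32p_i]$ with $(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)$. For $n=j+l$,

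$$\int d\Pi\,(-t)^j(-u)^l\,e^{-\sum c_ip_i}=\frac{4^n\,n!\,j!\,l!}{128\pi^5\,X^{l+1}Y^{j+1}},\qquad\begin{aligned}X&=(c_1+c_3)(c_2+c_4),\\Y&=(c_1+c_4)(c_2+c_3).\end{aligned}\tag{25}$$

To prove this, we use the known description of two-body phase space as a unitary rotation of spinors [18]. Let $L$ be the $2\times2$ matrix whose columns are the incoming spinors. The incoming measure is flat in $L$, and $s=|\det L|^2$. The outgoing spinors are the columns of $LU$, where $U\in U(2)$ carries Haar measure of total weight $1/(8\pi)$. The variable $v=-t/s=|U_{21}|^2$ is uniform on $[0,1]$.

The exponent equals $-\frac12{\rm tr}(LNL^\dagger)$, with

$$N={\rm diag}(c_1,c_2)+U\,{\rm diag}(c_3,c_4)\,U^\dagger,\qquad\det N=(1-v)X+vY.$$

Rescaling $L\to LN^{-1/2}$ extracts $(\det N)^{-n-2}$. The remaining incoming integral of $s^ne^{-p_1-p_2}$ is $4^nn!(n+1)!/(16\pi^4)$. Feynman's formula

$$\int_0^1\frac{v^j(1-v)^l\,dv}{[(1-v)X+vY]^{n+2}}=\frac{j!\,l!}{(n+1)!\,X^{l+1}Y^{j+1}}$$

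completes the proof.

The factorised Laplace transform (25) determines the joint distribution of the energies. With Boltzmann weight $e^{-p_1-p_2}$,

$$p_1=y_{13}+y_{14},\quad p_2=y_{23}+y_{24},\quad p_3=y_{13}+y_{23},\quad k=y_{14}+y_{24},$$

where the $y$'s are independent gamma variables of unit scale. The variables $y_{13},y_{24}$ have shape $l+1$, and $y_{14},y_{23}$ have shape $j+1$.

For $n=3$, the energy $k$ therefore has density $k^4e^{-k}/24$, and the monomial has total weight $3\,j!\,l!/\pi^5$. The polynomials $stu$, $s(t^2+u^2)$ and $-t(s^2+u^2)$ have nonnegative coefficients in $-t$ and $-u$. Their weighted sums of $j!\,l!$ are $4$, $16$ and $14$. The Boltzmann production rate per unit volume is thus $\sigma k^4e^{-k}dk/\pi^5$, with $\sigma$ as in (11).

Quantum statistics multiplies this rate by

$$\eta(k)=\mathbb E\left[\,\prod_{i=1}^3\frac1{1\mp e^{-p_i}}\ \Bigg|\ k\right].\tag{26}$$

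The upper sign is for bosons, and the average includes the weighted sum over processes and monomials. Equating the production rate with $k^2\Gamma_hn_B\,dk/\pi^2$ gives (10).

For lower bounds we drop the Bose factors. For the two fermions, Jensen's inequality gives

$$\mathbb E\prod(1+e^{-p_i})^{-1}\ge\prod(1+\mathbb E\,e^{-p_i})^{-1}.$$

The variables $y_{13}$ and $y_{23}$ are independent of $k$. The conditional means of $e^{-p_1}$, $e^{-p_2}$ and $e^{-p_3}$ are therefore at most $2^{-l-1}$, $2^{-j-1}$ and $2^{-5}$. The worst case gives $\eta\ge32/51>3/5$. In the energy-weighted average, each of the three means is at most $2^{-5}$, so $\bar\eta\ge(32/33)^2>0.94$.

For the upper bound we drop the Fermi factors. Channels with one boson then give at most $\zeta(5)$. For three bosons, expand (26) in geometric series and differentiate (25) with respect to $c_4$:

$$\bar\eta_{\rm bos}=\sum_{a,b\ge1,\ c\ge0}\frac{2/a+3/b}{5\,a^2b^3(a+c)^3(b+c)^2}\le\zeta(5)\zeta(6)+[\zeta(5)-1]\,\frac{2\zeta(3)^2+3\zeta(2)\zeta(4)}5<1.12.$$

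Here we kept $c=0$ exactly and used $a+c,\,b+c\ge1+c$ in the other terms. This proves (12).

## C Expansion history

Equation (15) gives $d(a^4H^2)/d\tau=\dot ae^{-\tau}>0$, so $a^4H^2\le E_\infty$.

The pressure is nonnegative, so $H\le2/(3\tau)$. Write $a=wa_0$ with $a_0=(3\tau/2)^{2/3}$. Then $w$ decreases from $1$, and

$$wE_0\le E\le E_0,\qquad E_0=\int_0^\tau a_0e^{-\tau'}d\tau'=\frac25a_0^{5/2}\chi,\qquad\chi=\frac53\int_0^1v^{2/3}e^{-\tau v}dv.$$

In this appendix $\Gamma(\cdot)$ is Euler's function. In particular, $E_\infty\le(3/2)^{2/3}\Gamma(5/3)<1.183$.

**Averages.** Alzer's inequality [19] states that, for $r>1$,

$$\int_0^\tau v^{r-1}e^{-v}dv\ge\Gamma(r)\,(1-e^{-c\tau})^r,\qquad c=\Gamma(1+r)^{-1/r}.$$

For $r=5/3$ we have $c<4/5$. It follows that

$$W\le\frac52Z^{5/3},\qquad Z=\frac{4\tau/5}{1-e^{-4\tau/5}}.$$

The measure $dP$ is proportional to $w\tau^{2/3}e^{-\tau}d\tau$. Since $w$ decreases and $Z$ increases, omitting $w$ raises the normalised average:

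$$\langle Z^2\rangle\le\frac{128}{45}\sum_{n\ge0}\frac{n+1}{(1+4n/5)^{11/3}}<4.2.$$

The first five terms of the series sum to less than $1.394$. By convexity the rest is below the integral from $n=9/2$, which is less than $0.073$.

Jensen's inequality now gives $\langle W\rangle\le\frac52(4.2)^{5/6}<8.3$. Next,

$$a^3E^{-5/4}=W^{6/5}E^{-1/20},\qquad a^2E^{-1}=W^{4/5}E^{-1/5}.$$

An increasing and a decreasing function are negatively correlated, and $\langle P^{-q}\rangle=1/(1-q)$. The two remaining averages in (16) are therefore at most

$$\left(\tfrac52\right)^{6/5}(4.2)\,\tfrac{20}{19}\,E_\infty^{9/20}<14.4,\qquad\left(\tfrac52\right)^{4/5}(4.2)^{2/3}\,\tfrac54\,E_\infty^{3/10}<7.2.$$

**The integral $\mathcal I$.** Define

$$G(b)=\left(\tfrac25\right)^{11/4}\int_0^\infty a_0^{-1/8}e^{-b\tau}d\tau=0.0821\,b^{-11/12}.$$

We have $E^{11/4}a^{-7}\ge E_0^{11/4}a_0^{-7}$, and Jensen's inequality gives $\chi\ge e^{-5\tau/8}$. Hence $\mathcal I\ge G(55/32)/1.183>0.042$.

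For the upper bound, (15) implies $d^2(a^2)/d\tau^2=e^{-\tau}/a\ge e^{-\tau}/a_0$. Integrating twice shows that $w^2$ is at least the mean of $e^{-\tau v}$ with weight $v^{-2/3}(1-v)$ on $[0,1]$. The mean of $v$ is $1/7$, so $w\ge e^{-\tau/14}$. This gives $E_\infty>1.054$.

The function $\chi$ is log-convex and $\chi(3)<0.21$, so $\chi\le e^{-0.52\tau}$ for $\tau\le3$. For $\tau>3$ we use $E^{11/4}a^{-7}/E_\infty\le H^{7/2}$. Altogether,

$$\mathcal I\le\frac{G(0.93)}{1.054}+\int_3^\infty\left(\frac2{3\tau}\right)^{7/2}d\tau<0.0834+0.0063<0.09.$$
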